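\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathbf{K}}

\title{Suslin's $n!$-theorem for projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be a smooth affine algebra of dimension $d \geq 4$ over an algebraically closed field $k$ with $d! \in k^{\times}$. We prove that there is an integer $N$, depending only on $d$ and $k$ and without prime factors larger than $d-2$, such that $(p,a^{N})$ is completable for every projective $R$-module $P$ and every epimorphism $(p,a): P \oplus R \rightarrow R$. We also prove a symplectic version. The set of primes is optimal: in each rank between $2$ and $d-2$, every prime $\ell \leq d-2$ has to divide $N$.
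\end{abstract}

\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring and let $P$ be a finitely generated projective $R$-module of rank $n$. We write the elements of the set $Um(P \oplus R)$ of epimorphisms $P \oplus R \rightarrow R$ as pairs $(p,a)$ with $p \in P^{\vee}$ and $a \in R$. Such a pair is called completable if it lies in the $Aut(P \oplus R)$-orbit of the projection $\pi = (0,1)$. The kernels of these epimorphisms are the modules $Q$ with $Q \oplus R \cong P \oplus R$, and completability means that $Q \cong P$.

If $P$ is free, then Suslin's $n!$-theorem \cite{S2} says that $(p,a^{n!})$ is always completable. There is no condition on the rank or on the dimension. This theorem is the last step in the cancellation theorems of Suslin \cite{S1} and of Fasel--Rao--Swan \cite{FRS}, which are proven by transforming a given epimorphism into a high power. Syed \cite{Sy3} followed the same route for symplectic groups. He showed that $Sp(\chi)$ is transitive on unimodular rows of length $\geq d$ for every invertible alternating matrix $\chi$ over a smooth affine algebra of dimension $d \geq 3$ over an algebraically closed field in which $d!$ is invertible. He later proved a symplectic version of the $n!$-theorem for the standard form \cite{Sy4}.

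Over the same algebras, projective modules of rank $\geq d-1$ are cancellative by the theorems of Bass, Suslin \cite{S1} and Fasel \cite{F}, whereas Mohan Kumar \cite{NMK} showed that cancellation can fail in rank $d-2$. Below rank $d-1$, one therefore wants to know by how much it fails. For free modules the $n!$-theorem gives an answer. It is known to extend to oriented modules of rank $2$: if $\det(P)$ is trivial, then $(p,a^{2})$ is completable (cf. \cite[Proposition 2.7]{B} and \cite[Proposition 4.18]{Sy1}). In this paper we treat projective modules of all ranks. Our first result is the following (cf. Theorem \ref{Main} in the text):\\

\textbf{Theorem.} Let $d \geq 4$ and let $k$ be an algebraically closed field with $d! \in k^{\times}$. There is an integer $N \geq 1$, all of whose prime factors are $\leq d-2$, with the following property. Let $R$ be a smooth affine $k$-algebra of dimension $d$, let $P$ be a projective $R$-module of rank $<d$ and let $(p,a) \in Um(P \oplus R)$. Then:
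\begin{itemize}
\item $(p,a^{N})$ is completable;
\item $(p,a^{N})$ lies in the $Sp(\chi)$-orbit of $\pi$ for every non-degenerate alternating form $\chi$ on $P \oplus R$.
\end{itemize}

It follows that stably isomorphic projective $R$-modules of any rank become isomorphic over a smooth finite cover of degree dividing $N^{d}$ (cf. Corollary \ref{Covers}).

In view of the free case, one might expect that only primes $\leq n$ are needed in rank $n$. This is false. The primes are governed by the dimension, and none of those in the first theorem can be omitted (cf. Theorem \ref{Sharp} in the text):\\

\textbf{Theorem.} Let $k$ be a field, let $2 \leq n \leq d-2$ and let $\ell \leq d-2$ be a prime. There are a smooth affine $k$-algebra $R$ of dimension $d$, a projective $R$-module $P$ of rank $n$ and $(p,a) \in Um(P \oplus R)$ such that $(p,a^{N})$ is not completable unless $\ell$ divides $N$. If $n$ is odd, one can arrange that $P \oplus R$ has a non-degenerate alternating form.\\

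For instance, cancellation in rank $2$ fails at the prime $\ell$ on a smooth affine variety of dimension $\ell+2$, for every $\ell$. The second theorem also determines the ranks in which Suslin's theorem extends to projective modules over all commutative rings (cf. Corollary \ref{Universal} in the text):\\

\textbf{Theorem.} An exponent which works for all projective modules of rank $n$ over all commutative rings exists if and only if $n \leq 1$. An exponent which works for all those with trivial determinant exists if and only if $n \leq 2$.\\

Our results determine the primes dividing the optimal exponent, but not their multiplicities, and the proof does not give an explicit value of $N$.

The proof of the first theorem starts from the decomposition of $SL_{n}$ into motivic spheres at large primes. This is due to Asok--Fasel--Hopkins \cite{AFH} and is the analogue of Serre's theorem on regular primes \cite{Se}. We combine it with Adams operations in order to bound the torsion in the homotopy sheaves of $BGL_{n}$ in weight $n+1$. The power maps then kill a universal obstruction over a Grassmannian, and two vanishing results remove the primes $d-1$ and $d$. The proof of the second theorem uses only intersection theory. The idea of detecting a zero-cycle by the degrees of the points at infinity is taken from Mohan Kumar \cite{NMK}, whose examples concern the case $n = \ell$. The new phenomenon is the case $\ell > n$, in which the obstruction is a Segre class of $P$.

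The paper is organized as follows. Section \ref{2.1} collects the facts from motivic homotopy theory which we need. In Section \ref{2.2} we study homotopy sheaves at large primes, and in Section \ref{2.3} we prove the two vanishing results. The main results are proven in Section \ref{3}.

\section{Preliminaries}\label{2}

Projective modules are finitely generated and of constant rank, and smooth affine algebras are equidimensional. For an abelian group or sheaf $M$ and a prime $\ell$, we put $M_{(\ell)} = M \otimes \Z_{(\ell)}$. If $\Pi$ is a set of primes, a $\Pi$-number is a positive integer whose prime factors lie in $\Pi$. A sheaf is $\Pi$-torsion if each of its sections is locally killed by a $\Pi$-number.

An element $v \in Um(P \oplus R)$ is completable if and only if $\ker(v) \cong P$. Now let $\chi$ be a non-degenerate alternating form on $P \oplus R$. Write $v = \chi(-,x_{v})$ and let $Q_{\chi}(v) = \ker(v)/Rx_{v}$, a symplectic module of rank $n-1$. If $v(s) = 1$, then $P \oplus R$ is the orthogonal sum of the hyperbolic plane with basis $s, x_{v}$ and a copy of $Q_{\chi}(v)$. Hence $v$ lies in the $Sp(\chi)$-orbit of $\pi$ if and only if $Q_{\chi}(v)$ and $Q_{\chi}(\pi)$ are isometric.

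Thus both orbit problems ask whether two $G$-torsors are isomorphic, where
\begin{equation}\label{G}
G = GL_{n} \text{ with } n \geq 2, \qquad \text{or} \qquad G = Sp_{n-1} \text{ with } n \geq 3 \text{ odd}.
\end{equation}
We call these the linear case and the symplectic case. All $G$-torsors are Zariski locally trivial.

\subsection{Motivic homotopy theory}\label{2.1}

In Sections \ref{2.1} and \ref{2.2}, $k$ is an infinite perfect field of characteristic $\neq 2$ in which $-1$ is a square. A space over a smooth $k$-scheme $Z$ is a simplicial Nisnevich sheaf on the category $Sm_{Z}$ of smooth $Z$-schemes. Mapping spaces, fibers and sections are derived, and cohomology is Nisnevich cohomology. For a pointed space over $k$, we write $\pi_{j}$ for its $\A^{1}$-homotopy sheaves. We write $BG$ for the $\A^{1}$-localization of the classifying space of $G$. If $X$ is smooth and affine, then $[X,BG]_{\A^{1}}$ is the set of isomorphism classes of $G$-torsors on $X$ (cf. \cite{AHW1}, \cite{AHW2}).

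We use the following results of Morel \cite{Mo}. The sheaves $\pi_{j}$ are strictly $\A^{1}$-invariant for $j \geq 2$. Strictly $\A^{1}$-invariant sheaves form an abelian category on which the contraction $M \mapsto M_{-1}$ is exact, and their sections are determined by their restrictions to generic points. One has $Hom(\K^{MW}_{1},M) = M_{-1}(k)$. If $\mathcal{Y}$ is pointed, connected and $\A^{1}$-local, then so are its truncations $\tau_{\leq j}\mathcal{Y}$, and by \cite[Theorem 6.13]{Mo}
\begin{equation}\label{loops}
\pi_{j}(\Omega_{\Gm}^{w}\mathcal{Y}) = \pi_{j}(\mathcal{Y})_{-w}.
\end{equation}

Let $S_{r} = \A^{r} \setminus 0$, pointed by $(0,\dots,0,1)$. It is $\A^{1}$-equivalent to $\Sigma_{s}^{r-1}\Gm^{\wedge r}$. For $r \geq 2$ it is $(r-2)$-connected and $\pi_{r-1}(S_{r}) = \K_{r}^{MW}$. The last row gives $\A^{1}$-fiber sequences
\[
SL_{r-1} \rightarrow SL_{r} \xrightarrow{q} S_{r} \qquad \text{and} \qquad Sp_{r-2} \rightarrow Sp_{r} \xrightarrow{q} S_{r} \rightarrow BSp_{r-2},
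\]
the second one for even $r$ (cf. \cite{AHW2}). For $2 \leq j < r$, the sheaf $\pi_{j-1}(SL_{r})$ is the Quillen $K$-theory sheaf $\K_{j}$.

By the self-map of $S_{r}$ of degree $N$ we mean $N \cdot id \in [S_{r},S_{r}]_{\A^{1},\bullet}$. We need three facts about it for $r \geq 3$:
\begin{itemize}
\item[(a)] It is represented by $(x_{1},\dots,x_{r}) \mapsto (x_{1},\dots,x_{r-1},x_{r}^{N})$, because $-1$ is a square (cf. the proof of \cite[Lemma 2.2]{Sy3}).
\item[(b)] It induces automorphisms of all the sheaves $\pi_{j}(S_{r}) \otimes \Z[1/N]$. Indeed, it is a $\Z[1/N]$-local equivalence of simply connected spaces, and the localization of such a space localizes its homotopy sheaves (cf. \cite[Section 4]{AFH}).
\item[(c)] For $N = (r-1)!$ it factors through $q: SL_{r} \rightarrow S_{r}$ by a pointed map. This is Suslin's theorem \cite{S2} for the universal unimodular row on the quadric $\sum x_{i}y_{i} = 1$, which is $\A^{1}$-equivalent to $S_{r}$.
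\end{itemize}

Finally, let $g \geq 2$ be an integer. The Adams operation $\psi^{g}$ is induced by a pointed endomorphism of $\Z \times BGL$ (cf. \cite{R}), so it acts on $\K_{j}$ and on its contractions. For a finitely generated extension $F/k$, multiplication by $w$ coordinate functions identifies $K_{j-w}(F)$ with $(\K_{j})_{-w}(F)$; both groups are zero if $w > j$. The operation $\psi^{g}$ on the second group corresponds to $g^{w}\psi^{g}$ on the first. The $\gamma$-filtration of $K_{s}(F)$ vanishes in degrees $> s$, and $\psi^{g}$ acts by $g^{i}$ on its $i$th graded piece (cf. \cite{So}). Therefore
\begin{equation}\label{adams}
\prod_{i=w}^{j} (\psi^{g} - g^{i}) = 0 \quad \text{on } (\K_{j})_{-w}.
\end{equation}

\subsection{Homotopy sheaves at large primes}\label{2.2}

For $G$ as in (\ref{G}), let $s: \pi_{j}(BG) \rightarrow \K_{j}$ be induced by $G \subset GL$.

\begin{Prop}\label{Torsion}
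Let $\ell$ be an odd prime and assume that $n \leq j \leq \ell$. Then:
\begin{itemize}
\item[(i)] $(\mathrm{im}(s)_{-(n+1)})_{(\ell)} = 0$.
\item[(ii)] $\ker(s)_{(\ell)}$ is zero if $j < \ell$, and is a quotient of $\K^{M}_{\ell+1}/\ell$ if $j = \ell$.
\end{itemize}
\end{Prop}

\begin{proof}
Call a pointed map $\gamma_{r}: S_{r} \rightarrow SL_{r}$ an $\ell$-section if $q\gamma_{r}$ has degree prime to $\ell$. Let $\gamma_{2}$ be the inverse of the equivalence $q: SL_{2} \rightarrow S_{2}$, and choose any $\ell$-sections $\gamma_{3},\dots,\gamma_{\ell}$; they exist by (c). By (b), they split the long exact sequences of the fibrations $SL_{r-1} \rightarrow SL_{r} \rightarrow S_{r}$ after localization at $\ell$. As in \cite{AFH}, we obtain for every $j \geq 2$ a decomposition
\[
\pi_{j-1}(SL_{\ell})_{(\ell)} = \bigoplus_{r=2}^{\ell} M_{r}, \qquad M_{r} = (\gamma_{r})_{\ast}\, \pi_{j-1}(S_{r})_{(\ell)} \cong \pi_{j-1}(S_{r})_{(\ell)}.
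\]
We first prove two statements about these summands for $2 \leq j \leq \ell$. Let $g \geq 2$ be a primitive root modulo $\ell$.

\emph{Claim 1: If $w > r$, then $s(M_{r})_{-w} = 0$.}
The class of $\gamma_{r}$ in $[S_{r},\Omega_{s}BGL]_{\A^{1},\bullet} = (\K_{r})_{-r}(k)$ is multiplied by $g^{r}$ under $\psi^{g}$, by (\ref{adams}). As the group structure may be computed using the loop space structure of the target, $\psi^{g}$ acts on $s(M_{r})$ by $g^{r}$. Again by (\ref{adams}), the sheaf $s(M_{r})_{-w}$ is killed by $\prod_{i=w}^{j}(g^{r} - g^{i})$. This integer is prime to $\ell$, because $0 < i - r \leq \ell - 2$ for each factor.

\emph{Claim 2: For $T \subset \{2,\dots,\ell\}$, the kernel of $s$ on $\bigoplus_{r \in T} M_{r}$ is zero if $j < \ell$, and is a quotient of $\K^{M}_{\ell+1}/\ell$ if $j = \ell$.}
The first assertion holds since $\pi_{j-1}(SL_{\ell}) = \K_{j}$ for $j < \ell$. For $j = \ell$ we have an exact sequence
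\[
\pi_{\ell}(SL_{\ell+1}) \rightarrow \K^{MW}_{\ell+1} \rightarrow \pi_{\ell-1}(SL_{\ell}) \rightarrow \K_{\ell}.
\]
The cokernel of the first map is killed by $\ell!$, by (c). Witt groups of extensions of $k$ are killed by $2$, so $(\K^{MW}_{\ell+1})_{(\ell)} = (\K^{M}_{\ell+1})_{(\ell)}$. This proves the claim for $T = \{2,\dots,\ell\}$. The eigenvalues $g^{2},\dots,g^{\ell}$ are distinct modulo $\ell$, so the sum of the sheaves $s(M_{r})$ is direct. Hence the kernel for an arbitrary $T$ is a direct summand of the whole kernel.

In the linear case we have $\pi_{j}(BGL_{n})_{(\ell)} = \pi_{j-1}(SL_{n})_{(\ell)} = \bigoplus_{r \leq n} M_{r}$, and the two claims prove the proposition.

In the symplectic case we show by induction on the even integer $r < \ell$ that $\gamma_{r}$ can be chosen to factor through $Sp_{r}$. This is clear for $r = 2$. Suppose that such choices have been made for all even integers below $r$. They split the symplectic fiber sequences at $\ell$, so $\pi_{j}(BSp_{r-2})_{(\ell)}$ maps isomorphically onto $M_{2} \oplus M_{4} \oplus \dots \oplus M_{r-2}$. The two claims, applied with $j = r-1$ and $w = r$, show that
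\[
[S_{r},BSp_{r-2}]_{\A^{1},\bullet} = \pi_{r-1}(BSp_{r-2})_{-r}(k)
\]
vanishes after localization at $\ell$. The map $S_{r} \rightarrow BSp_{r-2}$ in the fiber sequence therefore has finite order $N$ prime to $\ell$, and the self-map of degree $N$ lifts to $Sp_{r}$. This completes the induction. Now $\pi_{j}(BSp_{n-1})_{(\ell)}$ is the sum of the $M_{r}$ with even $r \leq n-1$, and the two claims apply once more.
\end{proof}

Applying the proposition to all primes $\ell > j$, we obtain:

\begin{Cor}\label{Primes}
Let $j \geq n$ and let $\Pi$ be the set of primes $\leq j$. Then $\ker(s)$ and $\pi_{j}(BG)_{-(n+1)}$ are $\Pi$-torsion.
\end{Cor}

\subsection{Two vanishing results}\label{2.3}

In this section, $X$ is a smooth affine scheme of dimension $d \geq 2$ over an algebraically closed field $k$ of characteristic $\neq 2$. Let $M$ be a strictly $\A^{1}$-invariant sheaf. A twist of $M$ is a sheaf of abelian groups on $Sm_{X}$ which is isomorphic to $M$ on $Sm_{U}$ for the members $U$ of some Zariski open cover of $X$.

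\begin{Lem}\label{Top}
If $M_{-d}(k)$ is a torsion group, then $H^{d}(X,\mathcal{F}) = 0$ for every twist $\mathcal{F}$ of $M$.
\end{Lem}

\begin{proof}
The local cohomology of $M$ at a point of codimension $c$ is concentrated in degree $c$ (cf. \cite[Chapter 5]{Mo}). The same then holds for $\mathcal{F}$. By the coniveau spectral sequence, $H^{d}(X,\mathcal{F})$ is generated by the images of the groups $H^{d}_{x}(X,\mathcal{F})$ for closed points $x$.

Fix $x$ and an open neighborhood $U$ over which $\mathcal{F} \cong M$. By Bertini's theorem, there are functions $f_{1},\dots,f_{d-1}$ on $X$ which vanish at $x$, cut out a smooth curve $C$, and satisfy $f_{1} = 1$ on $X \setminus U$. Then $C$ is closed in $X$, lies in $U$ and has trivial normal bundle. By purity, the map $H^{d}_{x}(X,\mathcal{F}) \rightarrow H^{d}_{C}(X,\mathcal{F})$ is identified with
\[
M_{-d}(k) \cong H^{1}_{x}(C,M_{1-d}) \rightarrow H^{1}(C,M_{1-d}).
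\]
It suffices to show that this map is zero. An element $m \in M_{-d}(k)$ is a homomorphism $\K^{MW}_{1} \rightarrow M_{1-d}$, and the class of $m$ lies in the image of
\[
m_{\ast}: H^{1}(C,\K^{MW}_{1}) \rightarrow H^{1}(C,M_{1-d}).
\]
The sheaf $\mathbf{I}^{2}$ vanishes on $C$ by Tsen's theorem, so the source is $Pic(C)$. This group is divisible because $C$ is affine. Since $m$ has finite order, $m_{\ast} = 0$.
\end{proof}

\begin{Lem}\label{Next}
Let $\ell$ be a prime which is invertible in $k$, and assume that $M$ is a quotient of $\K^{M}_{d}/\ell$. Then $H^{d-1}(X,\mathcal{F}) = 0$ for every twist $\mathcal{F}$ of $M$.
\end{Lem}

\begin{proof}
We may assume that $X$ is irreducible. Let $U \subset X$ be open and non-empty. Sections of $M$ are generically sums of symbols. So an endomorphism of $M$ on $Sm_{U}$ is determined by the image of the symbol $\{t_{1},\dots,t_{d}\} \in M(U \times \Gm^{d})$. This image lies in $M_{-d}(U)$, which is a quotient of $\Z/\ell$ generated by the same symbol. Hence every endomorphism is multiplication by an integer. The transition functions of $\mathcal{F}$ are therefore constant, and $\mathcal{F} \cong M$ because $X$ is irreducible.

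By the norm residue isomorphism \cite{V}, $H^{d-1}(X,\K^{M}_{d}/\ell)$ is the term $E_{2}^{d-1,d}$ of the Bloch--Ogus spectral sequence \cite{BO}. As $E_{2}^{a,b} = 0$ if $a > d$ or $b > d$, this term is a subquotient of $H^{2d-1}_{et}(X,\Z/\ell)$, which vanishes since $X$ is affine. Lemma \ref{Top} applies to the kernel of $\K^{M}_{d}/\ell \rightarrow M$. The long exact cohomology sequence now gives $H^{d-1}(X,M) = 0$.
\end{proof}

\section{Suslin's $n!$-theorem for projective modules}\label{3}

We begin with the effect of power maps in families. Let $k$ be as in Section \ref{2.1}, let $Z$ be a smooth $k$-scheme of finite type and let $\mathcal{P}$ be a vector bundle of rank $n \geq 2$ on $Z$. Let $S(\mathcal{P})$ be the $Z$-scheme of epimorphisms $(p,a): \mathcal{P} \oplus \OO \rightarrow \OO$. It is pointed by $(0,1)$, and it has the pointed endomorphisms $\mu_{N}(p,a) = (p,a^{N})$, which satisfy $\mu_{N}\mu_{N'} = \mu_{NN'}$.

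\begin{Prop}\label{Power}
Let $\mathcal{Y}_{0}$ be a pointed, connected, $\A^{1}$-local space over $k$ with finitely many non-zero homotopy sheaves. Assume that $\pi_{j}(\mathcal{Y}_{0})_{-(n+1)}$ is $\Pi$-torsion for all $j \geq n$. Let $\mathcal{Y}$ be a pointed space over $Z$ which is Zariski locally equivalent to the pointed space $Z \times \mathcal{Y}_{0}$. Then for every pointed map $f: S(\mathcal{P}) \rightarrow \mathcal{Y}$ over $Z$ there is a $\Pi$-number $N$ such that $f\mu_{N}$ is null-homotopic as a pointed map over $Z$.
\end{Prop}

\begin{proof}
Let $\mathcal{M}$ be the space over $Z$ of pointed maps $S(\mathcal{P}) \rightarrow \mathcal{Y}$. Then $f$ is a global section of $\mathcal{M}$, and $\mu_{N}$ induces a pointed endomorphism $\mu_{N}^{\ast}$ of $\mathcal{M}$. Over an open set which trivializes $\mathcal{P}$ and $\mathcal{Y}$, the space $\mathcal{M}$ is $\Omega_{s}^{n}\Omega_{\Gm}^{n+1}\mathcal{Y}_{0}$. By (\ref{loops}), its homotopy sheaf $\pi_{i}\mathcal{M}$ is locally $\pi_{n+i}(\mathcal{Y}_{0})_{-(n+1)}$. By (a), $\mu_{N}^{\ast}$ acts locally on this sheaf as multiplication by $N$. In particular, for $i \geq 1$ the sheaf $\pi_{i}\mathcal{M}$ is abelian and $\Pi$-torsion, and $\mu_{N}^{\ast}$ is multiplication by $N$ on it. Since $Z$ is noetherian, the groups $H^{i}(Z,\pi_{i}\mathcal{M})$ are $\Pi$-torsion as well.

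Finitely many trivializing open sets cover $Z$. After applying $\mu_{N}^{\ast}$ for a suitable $\Pi$-number $N$, we may therefore assume that the image of $f$ in $\pi_{0}\mathcal{M}$ is the base point. Let $\mathcal{M}\langle i \rangle$ denote the fiber of $\mathcal{M} \rightarrow \tau_{\leq i-1}\mathcal{M}$ over the base point. Then $f$ lifts to $\mathcal{M}\langle 1 \rangle$. The fiber sequences
\[
\mathcal{M}\langle i+1 \rangle \rightarrow \mathcal{M}\langle i \rangle \rightarrow K(\pi_{i}\mathcal{M},i)
\]
are natural with respect to pointed endomorphisms of $\mathcal{M}$. A section of $\mathcal{M}\langle i \rangle$ thus has an obstruction class in $H^{i}(Z,\pi_{i}\mathcal{M})$, which $\mu_{N}^{\ast}$ multiplies by $N$. So it lifts to $\mathcal{M}\langle i+1 \rangle$ after applying $\mu_{N}^{\ast}$ for another $\Pi$-number $N$. As $\mathcal{M}\langle i \rangle$ is contractible for large $i$, finitely many steps suffice.
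\end{proof}

\begin{Thm}\label{Main}
Let $d \geq 4$ and let $k$ be an algebraically closed field with $d! \in k^{\times}$. There is an integer $N \geq 1$, all of whose prime factors are $\leq d-2$, with the following property. For every smooth affine $k$-algebra $R$ of dimension $d$, every projective $R$-module $P$ of rank $n < d$ and every $(p,a) \in Um(P \oplus R)$, the epimorphism $(p,a^{N})$ is completable. Moreover, it lies in the $Sp(\chi)$-orbit of $\pi$ for every non-degenerate alternating form $\chi$ on $P \oplus R$.
\end{Thm}

\begin{proof}
Let $\Pi$ be the set of primes $\leq d-2$. For $n \leq 1$ there is nothing to prove. If an exponent works, then so do its multiples. We may therefore fix $n$ and one of the groups $G$ in (\ref{G}).

\emph{Step 1: The universal situation.} In the linear case, let $Z$ be the Grassmannian of rank $n$ quotients of $\OO^{n+d}$, with universal quotient $\mathcal{P}$. In the symplectic case, let $Z$ be the scheme over this Grassmannian of non-degenerate alternating forms on $\mathcal{P} \oplus \OO$. It is open in a vector bundle and hence smooth. Let $v$ be the universal epimorphism on $S(\mathcal{P})$. The $G$-torsor given by $\ker(v)$, respectively by $Q_{\chi}(v)$, defines a map
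\[
f: S(\mathcal{P}) \rightarrow \mathcal{B} := Z \times BG
\]
over $Z$. We point $\mathcal{B}$ by the image of the base point of $S(\mathcal{P})$, that is, by $\mathcal{P}$ or $Q_{\chi}(\pi)$. Zariski locally, this is the usual base point. The homotopy sheaves $\pi_{j}\mathcal{B}$ are thus Zariski locally isomorphic to $\pi_{j}(BG)$. We use the notation $\mathcal{B}\langle j \rangle$ as in the previous proof.

By Corollary \ref{Primes}, we may apply Proposition \ref{Power} to $\tau_{\leq d-2}\mathcal{B}$. Hence there is a $\Pi$-number $N_{1}$ such that $f\mu_{N_{1}}$ lifts to a pointed map $f_{1}: S(\mathcal{P}) \rightarrow \mathcal{B}\langle d-1 \rangle$.

\emph{Step 2: The prime $d-1$.} We define a subsheaf $M \subset \pi_{d-1}(BG)$. If $d-1$ is not a prime, let $M = 0$. If $\ell = d-1$ is a prime, then it is odd, and we let $M$ be the kernel of multiplication by $\ell$ on $\ker(s)$. Since $\ker(s)$ is torsion, Proposition \ref{Torsion}(ii) shows that $M \cong \ker(s)_{(\ell)}$ and that $M$ is a quotient of $\K^{M}_{d}/\ell$. It follows that $(\pi_{d-1}(BG)/M)_{(\ell)} = \mathrm{im}(s)_{(\ell)}$. By Proposition \ref{Torsion}(i) and Corollary \ref{Primes}, the sheaf $(\pi_{d-1}(BG)/M)_{-(n+1)}$ is $\Pi$-torsion in both cases.

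The same definition, using the stabilization map $\mathcal{B} \rightarrow Z \times BGL$, gives a subsheaf $\mathcal{F} \subset \pi_{d-1}\mathcal{B}$ which is locally $M$. We apply Proposition \ref{Power} to
\[
S(\mathcal{P}) \xrightarrow{f_{1}} \mathcal{B}\langle d-1 \rangle \rightarrow K(\pi_{d-1}\mathcal{B}/\mathcal{F},d-1).
\]
This map becomes null-homotopic after composition with $\mu_{N_{2}}$ for some $\Pi$-number $N_{2}$. We set $N = N_{1}N_{2}$. This integer depends only on $k$, $d$ and $G$.

\emph{Step 3: Specialization.} Let $R$, $P$, $(p,a)$ and possibly $\chi$ be given, and let $X = Spec(R)$. By Forster's theorem, $P$ is generated by $n+d$ elements. So the data are pulled back along a morphism $x: X \rightarrow S(\mathcal{P})$. We pull back $\mathcal{B}$, its covers and its homotopy sheaves along $X \rightarrow Z$, without changing the notation; thus $\mathcal{B}$ is now $X \times BG$, pointed by the torsor of $\pi$. The torsor of $(p,a^{N})$ is given by the section $f\mu_{N}x$, which lifts to the section $\sigma = f_{1}\mu_{N_{2}}x$ of $\mathcal{B}\langle d-1 \rangle$.

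The class of $\sigma$ in $H^{d-1}(X,\pi_{d-1}\mathcal{B})$ comes from $H^{d-1}(X,\mathcal{F})$ by Step 2. This group is zero by Lemma \ref{Next}, so $\sigma$ lifts to $\mathcal{B}\langle d \rangle$. As $d \geq n+1$, the group $\pi_{d}(BG)_{-d}(k)$ is torsion by Corollary \ref{Primes}. Hence $H^{d}(X,\pi_{d}\mathcal{B}) = 0$ by Lemma \ref{Top}, and $\sigma$ lifts to $\mathcal{B}\langle d+1 \rangle$. Since $X$ has dimension $d$, all sections of this $d$-connected space are homotopic to the base point. The torsors of $(p,a^{N})$ and $\pi$ therefore define the same element of $[X,BG]_{\A^{1}}$. As $X$ is smooth and affine, they are isomorphic.
\end{proof}

\begin{Rem}
For $n \geq d$, every element of $Um(P \oplus R)$ is completable by \cite{S1}. Over a field $k$ which only satisfies the assumptions of Section \ref{2.1}, one can apply Proposition \ref{Power} to $\tau_{\leq d}\mathcal{B}$ and skip the two vanishing lemmas. This proves the statement of Theorem \ref{Main} with an exponent whose prime factors are $\leq d$.
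\end{Rem}

\begin{Cor}\label{Covers}
Let $k$, $R$ and $N$ be as in Theorem \ref{Main}, and let $P$ and $Q$ be stably isomorphic projective $R$-modules of rank $n \leq d$. There is an $R$-algebra $R'$, free of rank $N^{d-n}$ over $R$ and smooth over $k$, such that $P \otimes_{R} R' \cong Q \otimes_{R} R'$.
\end{Cor}

\begin{proof}
We have $P \oplus R^{d-n} \cong Q \oplus R^{d-n}$ by \cite{S1}. It suffices to cancel one copy of $R$ over a smooth free extension of rank $N$. So let $Q' = \ker(p,a)$ with $(p,a) \in Um(P' \oplus R)$, where $P'$ has rank $< d$. Adding an element of $p(P')$ to $a$ does not change the isomorphism class of $Q'$. By Bertini's theorem we may thus assume that $a$ defines a smooth, possibly empty, divisor. Then $R' = R[b]/(b^{N} - a)$ is smooth because $N \in k^{\times}$. Over $R'$, the epimorphism $(p,a) = (p,b^{N})$ is completable by Theorem \ref{Main}.
\end{proof}

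We turn to the lower bound. For integers $w_{1},\dots,w_{n}$, define $h_{m}(w)$ by
\[
\prod_{i=1}^{n}(1 - w_{i}x)^{-1} = \sum_{m \geq 0} h_{m}(w)x^{m}.
\]

\begin{Prop}\label{Example}
Let $k$ be any field, let $\ell$ be a prime and let $n \geq 2$. Put $r = \max(n,\ell)$ and $m = r-n$. Let $w_{1},\dots,w_{n}$ be integers such that $\ell$ does not divide $h_{m}(w)$. Then there are a smooth affine $k$-algebra $R$ of dimension $r+2$, an invertible $R$-module $L$ and
\[
(p,a) \in Um(L^{\otimes w_{1}} \oplus \dots \oplus L^{\otimes w_{n}} \oplus R)
\]
such that $(p,a^{N})$ is not completable unless $\ell$ divides $N$.
\end{Prop}

\begin{proof}
Let $K = k(t)$. Note that $m+1 < \ell$, because $n \geq 2$.

\emph{Step 1: An affine variety over $K$.} Let
\[
f = x_{0}^{\ell} + tx_{1}^{\ell} + \dots + t^{m}x_{m}^{\ell}, \qquad B = \PP^{m}_{K} \setminus \{f = 0\}.
\]
Let $W_{i} \rightarrow \PP^{m}_{K}$ be the bundle of lines in $\OO(w_{i}) \oplus \OO$, with fiber coordinates $(y_{i}:z_{i})$. Let $\overline{Y}$ be the fiber product of $W_{1},\dots,W_{n}$ over $\PP^{m}_{K}$. As $m+1 < \ell$, there are integers $b_{i}$ such that $b_{i} + w_{i}c \not\equiv 0 \bmod \ell$ for $0 \leq c \leq m$. Define $Y \subset \overline{Y}$ by
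\[
f \neq 0, \qquad y_{i}^{\ell} \neq t^{b_{i}}f^{w_{i}}z_{i}^{\ell} \quad (1 \leq i \leq n).
\]
Over the affine scheme $B$, we have removed a relatively ample divisor from each factor. Hence $Y = Spec(A)$ is a smooth affine $K$-variety of dimension $r$.

We claim that every closed point of $\overline{Y} \setminus Y$ has degree divisible by $\ell$. Let $K'/K$ be a finite extension of degree prime to $\ell$. The $t$-adic valuation extends to a normalized discrete valuation $\nu$ of $K'$ such that $\nu(t)$ is prime to $\ell$. At a $K'$-point of $\overline{Y}$, the non-zero terms of $f$ have distinct valuations modulo $\ell$. So $f \neq 0$ and $\nu(f) \equiv c\,\nu(t) \bmod \ell$ for some $0 \leq c \leq m$. By the choice of $b_{i}$, the element $t^{b_{i}}f^{w_{i}}$ is not an $\ell$th power, and the point lies in $Y$. This proves the claim. It follows that the degree induces a homomorphism
\[
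\deg: CH_{0}(Y) \rightarrow \Z/\ell.
\]

The group $K_{0}(Y)$ is generated by line bundles, since this is true for $\overline{Y}$. The group $Pic(Y)$ is generated by classes pulled back from the varieties $W_{i}$. These have dimension $m+1 < \ell$, so the $\ell$th powers of the generators vanish. As $r \geq \ell$, we obtain
\begin{equation}\label{nil}
\lambda^{r} = 0 \quad \text{in } CH^{r}(Y)/\ell \quad \text{for all } \lambda \in CH^{1}(Y).
\end{equation}

\emph{Step 2: The epimorphism.} Let $V \subset Y$ be defined by $y_{1} = \dots = y_{n} = 0$, and let $I \subset A$ be its ideal. Then $V \cong B$, and its conormal bundle is the restriction of $P = \bigoplus_{i} \OO(-w_{i})$. Lift the isomorphism $P/IP \cong I/I^{2}$ to a homomorphism $p: P \rightarrow I$. By Nakayama's lemma there is $e \in I$ with $(1-e)I \subset p(P)$. Then $I = p(P) + Ae$, and $e$ is idempotent modulo $p(P)$. Over $A[u,u^{-1}]$, the element
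\[
a = e + (1-e)u
\]
is a unit modulo $p(P)$. So $(p,a)$ is an epimorphism. Moreover, $a^{N} \equiv e + (1-e)u^{N}$ modulo $p(P)$. Hence $(p,a^{N})$ lies in the same orbit as
\[
v_{N} = (p,\, e + (1-e)u^{N}).
\]
The homomorphism $v_{N}$ is defined over $A[u]$, where its image is the ideal $(I,u^{N})$.

\emph{Step 3: The obstruction.} Let $E = P \oplus A$ and suppose that $v_{N} = \pi\varphi$ for an automorphism $\varphi$ of $E[u,u^{-1}]$. Glue $E[u]$ and $E[u^{-1}]$ along $\varphi$ to a vector bundle on $Y \times \PP^{1}$, and let $\mathcal{E}$ be its dual. The homomorphisms $v_{N}$ and $\pi$ glue to a section of $\mathcal{E}$. Its zero scheme is defined by $(I,u^{N})$ and has codimension $n+1$. If $\eta$ denotes the class of $Y \times 0$, then
\begin{equation}\label{euler}
c_{n+1}(\mathcal{E}) = N[V]\eta.
\end{equation}

By the projective bundle theorem, $[\mathcal{E}] = [E^{\vee}] + \xi([\OO_{\PP^{1}}(1)] - 1)$ with $\xi \in K_{0}(Y)$. Write $\xi = \sum_{\alpha} n_{\alpha}[L_{\alpha}]$ with line bundles $L_{\alpha}$, and let $\lambda_{\alpha} = c_{1}(L_{\alpha})$. Since $\eta^{2} = 0$, we have
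\[
c(\mathcal{E})\,c(E^{\vee})^{-1} = \prod_{\alpha}\left(\frac{1+\lambda_{\alpha}+\eta}{1+\lambda_{\alpha}}\right)^{n_{\alpha}} = 1 + \eta\sum_{\alpha} \frac{n_{\alpha}}{1+\lambda_{\alpha}}.
\]
We compare the components of degree $r+1 = (n+1)+m$. On the right, this component vanishes modulo $\ell$ by (\ref{nil}). On the left, $c(E^{\vee})^{-1} = \sum_{j}(-1)^{j}h_{j}(w)x^{j}$, where $x$ is the hyperplane class of $\PP^{m}_{K}$. We have $x^{j} = 0$ for $j > m$ and $c_{j}(\mathcal{E}) = 0$ for $j > n+1$. So only one term contributes, and (\ref{euler}) gives
\[
N h_{m}(w)\,[V]\,x^{m}\eta = 0 \quad \text{in } CH_{0}(Y \times \PP^{1})/\ell.
\]
The class $[V]x^{m}$ is represented by the $K$-point $(1:0:\dots:0)$ of $V \cong B$. Pushing forward to $Y$ and applying $\deg$, we see that $\ell$ divides $Nh_{m}(w)$. Hence $\ell$ divides $N$.

\emph{Step 4: Spreading out.} There is a smooth affine $k$-algebra $R$ of dimension $r+2$ with $R \otimes_{k[t]} K = A[u,u^{-1}]$ over which $L = \OO(-1)$, $p$ and $a$ are defined and $(p,a)$ is an epimorphism. If $(p,a^{N})$ is completable over $R$, then it is completable over $A[u,u^{-1}]$. This finishes the proof.
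\end{proof}

For $w = (1,-1)$ and odd $\ell$ one has $h_{\ell-2}(w) = 0$, in accordance with the theorem on oriented modules of rank $2$ recalled in the introduction.

\begin{Thm}\label{Sharp}
Let $k$ be a field, let $2 \leq n \leq d-2$ and let $\ell \leq d-2$ be a prime. There are a smooth affine $k$-algebra $R$ of dimension $d$, a projective $R$-module $P$ of rank $n$ and $(p,a) \in Um(P \oplus R)$ such that $(p,a^{N})$ is not completable unless $\ell$ divides $N$. If $n$ is odd, one can arrange that $P \oplus R$ has a non-degenerate alternating form.
\end{Thm}

\begin{proof}
If $n$ is even, let $w = (1,0,\dots,0)$. Then $h_{m}(w) = 1$. If $n$ is odd, let $w = (1,-1,0,\dots,0)$. Then $m = \max(n,\ell) - n$ is even, so again $h_{m}(w) = 1$. In this case $P \oplus R = L \oplus L^{\vee} \oplus R^{n-1}$ carries a hyperbolic alternating form. Proposition \ref{Example} gives examples of dimension $\max(n,\ell)+2 \leq d$. We reach dimension $d$ by adjoining polynomial variables, which does not affect completability.
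\end{proof}

\begin{Cor}\label{Universal}
Let $n \geq 1$. There is an integer $N \geq 1$ such that $(p,a^{N})$ is completable for every commutative ring $R$, every projective $R$-module $P$ of rank $n$ and every $(p,a) \in Um(P \oplus R)$ if and only if $n = 1$. If one only considers modules with trivial determinant, then such an integer exists if and only if $n \leq 2$.
\end{Cor}

\begin{proof}
For $n = 1$ one can take $N = 1$. For $n = 2$ and trivial determinant one can take $N = 2$ by \cite[Proposition 4.18]{Sy1}. If $n \geq 2$ and the determinant is arbitrary, then $N$ would be divisible by all primes, by Theorem \ref{Sharp}.

Finally, let $n \geq 3$ and $w = (1,1,-2,0,\dots,0)$, so that the module in Proposition \ref{Example} has trivial determinant. A partial fraction decomposition gives $9h_{m}(w) = (-2)^{m+2} + 3m + 5$. For a prime $\ell > n$, it follows that
\[
9\,(-2)^{n-3}\,h_{\ell-n}(w) \equiv 1 + (5-3n)(-2)^{n-3} \pmod{\ell}.
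\]
The integer on the right is non-zero and independent of $\ell$. By Proposition \ref{Example}, $N$ would be divisible by almost all primes.
\end{proof}

\end{document}
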